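\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{{\mathbf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf X}
\newcommand{\dd}{\mathbf d}
\newcommand{\Bias}{\mathbf B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\top}{\mathsf{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\SMed}{SMed}
\DeclareMathOperator{\Fit}{Fit}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Dimension-Free Robust Linear Regression for Anisotropic Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

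\begin{document}
\maketitle

\begin{abstract}
Consider $N$ observations from the model $Y=\langle w^*,X\rangle+\xi$, where $X$ is a centered Gaussian vector in $\R^d$ with unknown covariance $\Sigma$ and $\xi$ is Gaussian noise with unknown variance $\sigma^2$. An adversary rewrites an $\eps$ fraction of the observations, covariates included. For every $\lambda>0$ we construct an estimator such that, with probability at least $1-\delta$,
\[
\|\wh w-w^*\|_\Sigma^2\le C\left(\Bias(\lambda)+\sigma^2\,\frac{\dd_2(\lambda)+\log(2/\delta)}{N}+\sigma^2\eps^2\right),
\]
provided that $\dd_2(\lambda)+\dd_1(\lambda/\sqrt\eps)+\log(2/\delta)\le cN$. Here $\Bias(\lambda)$ is the squared bias of ridge regression and $\dd_p(\lambda)=\tr(\Sigma^p(\Sigma+\lambda I_d)^{-p})$. Thus the sharp dimension-free risk of ridge regression, including the regime of benign overfitting, is attainable under strong contamination at the unavoidable extra cost $\sigma^2\eps^2$. Earlier bounds with this dependence on $\eps$ involve the dimension, or require clean covariates or a known design.

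We also show that the factor $\sqrt\eps$ in the condition is sharp. In a spiked model, an adaptive adversary forces on every estimator a bias that can be avoided on clean data and in Huber's model.
\end{abstract}

\section{Robust linear regression}
\label{sec:intro}

After the mean and the covariance, the most basic quantity in robust statistics is a vector of regression coefficients. Let $(X_1,Y_1),\ldots,(X_N,Y_N)$ be independent copies of a pair
\begin{equation}
\label{eq:model}
X\sim\mathcal N(0,\Sigma),\qquad Y=\langle w^*,X\rangle+\xi,
\end{equation}
where $\xi\sim\mathcal N(0,\sigma^2)$ is independent of $X$ and $\sigma\ge0$. An adversary, who knows the model, the sample and the estimator, replaces at most $\eps N$ pairs by arbitrary ones. We call the result $(\wt X_i,\wt Y_i)_{i\le N}$ an \emph{$\eps$-contaminated sample}. The loss is the prediction error $\|\wh w-w^*\|^2_\Sigma=(\wh w-w^*)^\top\Sigma(\wh w-w^*)$. When $N$ is larger than a constant multiple of $d$, the problem is well understood: by the work of Gao \cite{Gao20} on regression depth \cite{RH99}, the optimal error is of order
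\begin{equation}
\label{eq:gao}
\sigma^2\left(\frac dN+\eps^2\right).
\end{equation}

On clean data the dimension is known to be the wrong parameter. Let $\lambda_1\ge\ldots\ge\lambda_d$ be the eigenvalues of $\Sigma$, and let $w^*_j$ be the coordinates of $w^*$ in the corresponding eigenbasis. For $\lambda>0$ and $p\in\{1,2\}$, define
\[
\dd_p(\lambda)=\sum_{j=1}^d\left(\frac{\lambda_j}{\lambda_j+\lambda}\right)^p,\qquad
\Bias(\lambda)=\sum_{j=1}^d\left(\frac{\lambda}{\lambda_j+\lambda}\right)^2\lambda_j(w^*_j)^2.
\]
Ridge regression with penalty $\gamma\|w\|^2$, $\gamma\ge0$, has an effective regularization level $\lambda$ given by $\dd_1(\lambda)+\gamma/\lambda=N$. As long as $\dd_2(\lambda)$ is a small fraction of $N$, its error behaves as
\begin{equation}
\label{eq:ridge}
\Bias(\lambda)+\frac{\sigma^2\dd_2(\lambda)}{N}.
\end{equation}
We refer to Tsigler and Bartlett \cite{TB23} and to Cheng and Montanari \cite{CM24} for precise statements. The quantity $\dd_2(\lambda)$ can be bounded while $\dd_1(\lambda)$ is of order $N$, and this gap is responsible for benign overfitting \cite{BLLT20}.

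Is there an estimator that attains \eqref{eq:ridge} from an $\eps$-contaminated sample, paying only the term $\sigma^2\eps^2$ of \eqref{eq:gao}? To our knowledge this question has been open, even with $\dd_1$ in place of $\dd_2$. Our first result answers it.

\begin{theorem}[Robust regression in the Gaussian case]
\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $\eps\in(0,c]$, $\lambda>0$ and $\delta\in(0,1)$ satisfy
\begin{equation}
\label{eq:condition}
\dd_2(\lambda)+\dd_1(\lambda/\sqrt\eps)+\log(2/\delta)\le cN.
\end{equation}
Given an $\eps$-contaminated sample from \eqref{eq:model}, the estimator $\wh w$ defined in \eqref{eq:estimator}, which takes only $\lambda$ and $\eps$ as parameters, satisfies, with probability at least $1-\delta$,
\[
\|\wh w-w^*\|^2_\Sigma\le C\left(\Bias(\lambda)+\sigma^2\,\frac{\dd_2(\lambda)+\log(2/\delta)}{N}+\sigma^2\eps^2\right).
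\]
\end{theorem}

If $d$ is a small fraction of $N$, a small value of $\lambda$ gives back \eqref{eq:gao}. In general there is no restriction on $d$, on the condition number of $\Sigma$, or on the signal-to-noise ratio. In Section \ref{sec:tuning} we deduce the bound of \cite{TB23} under contamination, as well as the minimax rates for polynomially decaying spectra.

The appearance of $\dd_2$ is the main difficulty. Uniform convergence over a Euclidean ball, which underlies the usual analysis of penalized robust estimators, leads to $\dd_1$. To see the difference, take a unit vector $e$, a number $T>0$, and the \emph{spiked model}
\begin{equation}
\label{eq:spiked}
\Sigma=ee^\top+\frac{T}{d-1}\left(I_d-ee^\top\right),\qquad w^*=e.
\end{equation}
Let $\sigma=1$, $T=\sqrt N$ and $d>N^2$. With $\lambda$ a large multiple of $N^{-1/2}$, Theorem \ref{thm:main} gives an error of order $N^{-1}+\eps^2$. The same expression with $\dd_1$ in place of $\dd_2$ is at least of order $N^{-1/3}$ for every $\lambda$.

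One ingredient, a smoothed median, draws on an idea of Minasyan and Zhivotovskiy \cite{MZ23}, who treated the mean and the covariance of a contaminated Gaussian vector. A median of projections has a bias linear in $\eps$. Once the median is smoothed, the PAC-Bayesian variational inequality controls it in all directions at the price of a trace, with no covering of the sphere. In \cite{MZ23} the direction is perturbed by isotropic noise, and the errors are measured relative to $\|\Sigma\|$. Regression needs errors relative to the variance in each direction, so the perturbation has to be shaped by an unknown matrix. We therefore smooth the projections by scalar noise, and perturb the direction only in the proof.

\begin{framed}
Let $z\in\R^n$ and $\nu\ge0$. Let $I$ be uniform on $[n]$, let $g$ be standard Gaussian, and let $R$ satisfy $\Pr(R>t)=e^{-t^2/2}$ for $t\ge0$, all three being independent. The \emph{smoothed median} of $z$ is
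\[
\SMed_\nu(z)=\sqrt3\,\inf\left\{s>0:\ \Pr\left(\frac{|z_I+\nu g|}{R}\le s\right)\ge\frac12\right\}.
\]
Given $z_1,\ldots,z_n\in\R^p$ and a positive semi-definite matrix $Q$, put
\[
h(\theta)=\SMed_{\|\theta\|_Q}\left(\langle z_1,\theta\rangle,\ldots,\langle z_n,\theta\rangle\right).
\]
Consider the pairs $(M,t)$, with $M$ positive semi-definite and $t\in[0,1]$, such that $\left|\|\theta\|^2_M-h(\theta)^2\right|\le t\,h(\theta)^2$ for all $\theta\in\R^p$. We denote by $\Fit_Q(z_1,\ldots,z_n)$ the matrix in a pair with the smallest $t$.
\end{framed}

The matrix $\Fit_Q$ estimates the covariance plus $Q$. Applying it to the pairs $(X,Y)$ and solving the ridge equations would give $\dd_1$. To reach $\dd_2$, we use the first half of the sample as a dictionary and regress $Y$ on the features $\langle X_i,X\rangle$, whose covariance behaves like a multiple of $\Sigma^2$. However, the adversary makes the two halves dependent, an obstacle to sample splitting pointed out in \cite[Section 6]{MZ23}. A single planted element of the dictionary can be a feature that reproduces the noise in the second half. We deal with this by asking for a vector that stays close to a good fit whichever elements of the dictionary are deleted.

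\begin{framed}
Assume that $N=2n$ (discard one observation if necessary), and set $m=\lfloor\eps N\rfloor$ and $\tau=\lambda/\sqrt\eps$. For $S\subseteq[n]$, let $\wt\X_S$ be the matrix with rows $\wt X_i$, $i\in S$. Define $Q$ on $\R^S\times\R$ by $\|(a,t)\|_Q^2=n\lambda^2\|a\|^2$, and let
\[
\wh M_S=\Fit_Q\left((-\wt\X_S\wt X_j,\wt Y_j)_{j=n+1}^{2n}\right),\qquad
J_S(a)=\|(a,1)\|^2_{\wh M_S}-\min_{a'\in\R^S}\|(a',1)\|^2_{\wh M_S}.
\]
Let also $\wh H=\Fit_{\tau I_d}(\wt X_{n+1},\ldots,\wt X_{2n})$. Our estimator $\wh w$ is a minimizer over $w\in\R^d$ of
\begin{equation}
\label{eq:estimator}
\Psi(w)=\max_{\substack{S\subseteq[n]\\|S|\ge n-m}}\ \min_{\substack{S'\subseteq S\\|S'|\ge n-2m}}\ \min_{a\in\R^{S'}}\left\{J_{S'}(a)+\big\|w-\wt\X_{S'}^\top a\big\|^2_{\wh H}\right\}.
\end{equation}
If there is no minimizer, we set $\wh w=0$.
\end{framed}

\begin{remark}
Like regression depth and the estimators in \cite{MZ23}, this procedure is not computationally efficient. Our results concern what is statistically possible.
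\end{remark}

\paragraph{Notation.} We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. The symbol $\|\cdot\|$ stands for the Euclidean or the operator norm. For a positive semi-definite matrix $M$, we put $\|v\|_M^2=v^\top Mv$ and denote its pseudo-inverse by $M^+$. The relation $\preceq$ is the semi-definite order, and $[n]=\{1,\ldots,n\}$. Vectors in $\R^S$ are identified with vectors in $\R^n$ supported on $S$. As usual, we do not discuss the measurable selection of minimizers.

\paragraph{Related literature.} Efficient algorithms for regression with contaminated Gaussian covariates, such as those in \cite{DKS19,ABCS26}, need more than $d$ observations. Median-of-means and trimmed-mean procedures \cite{LL20,OR25} apply to general classes and to heavy tails, but their contamination term is of larger order than $\eps^2$, and their complexity term comes from uniform convergence. The case of clean covariates and corrupted responses is studied in \cite{Chi20,DGK26}. Li and Neykov \cite{LN26} obtain minimax rates for robust nonparametric regression with estimators that may depend on the law of the covariates.

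Several of our ingredients have precedents. PAC-Bayesian smoothing in robust estimation is due to Catoni and co-authors \cite{AC11,Cat16}. The passage from relative covariance estimates to least squares appears in \cite{Cat16,OR19}. For $\nu=0$ our smoothed median is an M-estimator of scale \cite{Hub81}. Sample points serve as a dictionary in Nystr\"om regression \cite{RCR15} and in coefficient regularization \cite{SW11}. Expansions with uniformly small coefficients are known as Kashin representations \cite{LV10}, and stability under all small deletions is the theme of resilience \cite{SCV18}.

\section{Contamination as a source of bias}
\label{sec:bias}

We turn to the condition \eqref{eq:condition}. Ridge regression with a non-negative penalty always has $\dd_1(\lambda)\le N$. In the spiked model \eqref{eq:spiked} with large $d$, this means that $\lambda$ is at least of order $T/N$. On clean data the resulting bias can be reduced by a negative penalty \cite{KLS20,TB23}. Theorem \ref{thm:main} also goes below this level, since it restricts $\dd_1$ only at $\lambda/\sqrt\eps$.

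Indeed, consider \eqref{eq:spiked} with $\sigma=0$, and take $\lambda=C_1\sqrt\eps\,T/N$ for a large absolute constant $C_1$. Then $\dd_1(\lambda/\sqrt\eps)\le1+N/C_1$ and $\Bias(\lambda)\le\lambda^2$, while $\dd_2(\lambda)\le2$ for large $d$. Hence, for $N$ above an absolute constant, with probability at least $1-e^{-c_1N}$,
\begin{equation}
\label{eq:spikedupper}
\|\wh w-w^*\|_\Sigma^2\lesssim\frac{\eps T^2}{N^2}.
\end{equation}
This term is linear in $\eps$ and is present even without noise. Our second result shows that it is necessary.

\begin{theorem}[Bias forced by the adversary]
\label{thm:lower}
Let $\eps\in[1/N,1/2]$ and $T>0$, and let $d$ be large enough in terms of $N$ and $T$. For every estimator $\wh w$, possibly randomized, there are a unit vector $e$ and an $\eps$-contamination of the sample from \eqref{eq:spiked} with $\sigma=0$ such that, with probability at least $\eps/20$,
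\[
\|\wh w-w^*\|^2_\Sigma\ge\frac1{900}\min\left\{1,\ \frac{\eps T^2}{N(N+T)}\right\}.
\]
\end{theorem}

For $T\le N$ this matches \eqref{eq:spikedupper}. In particular, $\sqrt\eps$ in \eqref{eq:condition} cannot be replaced by a quantity of smaller order. For $T\ge N/\eps$, the error is bounded below by a constant.

\begin{remark}
The adversary in Theorem \ref{thm:lower} has to see the sample. In Huber's model, where the outliers are independent of the other observations, the error tends to zero as $d\to\infty$ for any fixed $T$ and small $\eps$. To see this, form the candidates $\wt X_i/\wt Y_i$ from the first half of the sample, and select the one with the smallest median absolute residual on the second half. By Hoeffding's inequality and the union bound, with probability at least $1-Ne^{-c_1N}$ each of these medians is within a constant factor of the $\Sigma$-norm error of its candidate. The error of an uncontaminated candidate tends to zero in probability as $d\to\infty$. A separation between the two adversaries for Gaussian mean testing was found in \cite{CHL23}.
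\end{remark}

\section{Concentration inequalities for smoothed medians}
\label{sec:concentration}

Throughout this section $\varphi(t)=e^{-t^2/2}$. Integrating first over $R$ and then over $g$, we obtain
\begin{equation}
\label{eq:cdf}
\Pr\left(\frac{|z_I+\nu g|}{R}\le s\right)=\frac{s}{\sqrt{s^2+\nu^2}}\cdot\frac1n\sum_{i=1}^n\varphi\left(\frac{z_i}{\sqrt{s^2+\nu^2}}\right).
\end{equation}
Since $\E R^{-1}=\sqrt{\pi/2}$, Markov's inequality gives
\begin{equation}
\label{eq:markov}
\SMed_\nu(z)\le5\left(\frac1n\sum_{i=1}^n|z_i|+\nu\right).
\end{equation}
In particular, the pairs $(M,t)$ in the definition of $\Fit_Q$ form a compact set. This set contains $(0,1)$, so $\Fit_Q$ is well defined.

We use the variational inequality in the following form. Let $\rho_{u,\beta}$ denote the Gaussian measure with mean $u$ and covariance $\beta^{-1}I_p$.

\begin{lemma}
\label{lem:pac}
Let $(W_\theta)_{\theta\in\R^p}$ be a bounded measurable process such that $\E\exp(tW_\theta)\le\exp(t^2V/2)$ for all $t>0$ and all $\theta$. Then, for every $\beta>0$,
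\[
\E\sup_{\|u\|\le2}\int W_\theta\,d\rho_{u,\beta}(\theta)\le2\sqrt{\beta V}.
\]
\end{lemma}

\begin{proof}
The Kullback-Leibler divergence of $\rho_{u,\beta}$ from $\rho_{0,\beta}$ is $\beta\|u\|^2/2\le2\beta$. By the Donsker-Varadhan formula \cite{DV75}, for all $\|u\|\le2$,
\[
t\int W_\theta\,d\rho_{u,\beta}\le2\beta+\log\int e^{tW_\theta}\,d\rho_{0,\beta}.
\]
By Jensen's inequality, the expectation of the right-hand side is at most $2\beta+t^2V/2$. It remains to divide by $t$ and optimize.
\end{proof}

The next bound could also be derived from the contraction principle. We give a variational proof, in which the perturbation of the direction is removed along the heat flow.

\begin{lemma}
\label{lem:uniform}
Let $U,U_1,\ldots,U_n$ be i.i.d.\ centered Gaussian vectors with $\E\|U\|^2=D$. With probability at least $1-\delta$,
\[
\sup_{\|u\|\le2}\left|\frac1n\sum_{i=1}^n\varphi(\langle U_i,u\rangle)-\E\varphi(\langle U,u\rangle)\right|\le12\sqrt{\frac Dn}+\sqrt{\frac{\log(2/\delta)}{2n}}.
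\]
\end{lemma}

\begin{proof}
We may assume that $D>0$. For a standard Gaussian $g$ we have $\frac{d}{dr}\E\varphi(y+\sqrt rg)=\frac12\E\varphi''(y+\sqrt rg)$. Therefore, for all vectors $x$ and $u$,
\[
\varphi(\langle x,u\rangle)=\int\varphi(\langle x,\theta\rangle)\,d\rho_{u,D}-\frac{\|x\|^2}{2D}\int_0^1\!\!\int\varphi''(\langle x,\theta\rangle)\,d\rho_{u,D/s}\,ds.
\]
Let $\zeta_1,\ldots,\zeta_n$ be independent random signs, and condition on the $U_i$. Recall that $|\varphi|\le1$ and $|\varphi''|\le1$. We apply Lemma \ref{lem:pac} to the first term with $\beta=D$ and $V=n$. For each $s$, we apply it to the second term with $\beta=D/s$ and $V=\sum_i\|U_i\|^4/(4D^2)$. This gives
\[
\E_\zeta\sup_{\|u\|\le2}\sum_{i=1}^n\zeta_i\varphi(\langle U_i,u\rangle)\le2\sqrt{nD}+\int_0^1\left(\frac{\sum_i\|U_i\|^4}{sD}\right)^{1/2}ds.
\]
Since $\E\|U\|^4\le3D^2$, the expectation of the right-hand side is at most $6\sqrt{nD}$. By symmetrization, each of the two one-sided suprema in the statement has expectation at most $12\sqrt{D/n}$. As $\varphi$ takes values in $[0,1]$, the bounded differences inequality \cite[Theorem 6.2]{BLM13} completes the proof.
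\end{proof}

\begin{proposition}[Relative accuracy of the smoothed median]
\label{prop:smed}
There are absolute constants $c_1,c_2>0$, with $c_1c_2\le1/2$, for which the following is true. Let $Z_1,\ldots,Z_n$ be independent $\mathcal N(0,\Gamma)$ vectors in $\R^p$, let $Q\succeq0$ and $\kappa\ge0$, and put
\[
M=\Gamma+Q,\qquad D=\tr(\Gamma M^+),\qquad\eta=\sqrt{\frac{D+\log(2/\delta)}{n}}+\kappa.
\]
Assume that $\eta\le c_1$. With probability at least $1-\delta$, both statements below hold for all sequences $\wt Z_1,\ldots,\wt Z_n$ that differ from $Z_1,\ldots,Z_n$ in at most $\kappa n$ places.
\begin{enumerate}
\item For every $\theta\in\R^p$,
\[
\left|\SMed_{\|\theta\|_Q}\left(\langle\wt Z_1,\theta\rangle,\ldots,\langle\wt Z_n,\theta\rangle\right)-\|\theta\|_M\right|\le c_2\eta\|\theta\|_M.
\]
\item For every $K\subseteq[p]$, let $\wh M$ be the output of $\Fit$ when the vectors $\wt Z_i$ and the matrix $Q$ are restricted to the coordinates in $K$. Then $(1-c_2\eta)M_K\preceq\wh M\preceq(1+c_2\eta)M_K$, where $M_K$ is the restriction of $M$.
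\end{enumerate}
\end{proposition}

\begin{proof}
Almost surely, each $Z_i$ lies in the range of $M$. Hence $\langle Z_i,\theta\rangle=\langle U_i,M^{1/2}\theta\rangle$, where $U_i=(M^+)^{1/2}Z_i$ and $\E\|U_i\|^2=D$. We work on the event of Lemma \ref{lem:uniform} for these vectors.

If $\|\theta\|_M=0$, then $\|\theta\|_Q=0$ and more than half of the projections vanish, so the smoothed median is zero. By homogeneity, we may thus assume that $\|\theta\|_M=1$. Let $F(s)$ be the probability \eqref{eq:cdf} for $z_i=\langle\wt Z_i,\theta\rangle$ and $\nu=\|\theta\|_Q$. For $s\ge1/2$, the vector $u=M^{1/2}\theta/\sqrt{s^2+\nu^2}$ has norm at most $2$, and
\[
\frac{s}{\sqrt{s^2+\nu^2}}\,\E\varphi(\langle U_1,u\rangle)=\frac{s}{\sqrt{s^2+\nu^2+\|\theta\|^2_\Gamma}}=\frac{s}{\sqrt{s^2+1}}=:F_0(s).
\]
The replaced points change the average in \eqref{eq:cdf} by at most $\kappa$. Therefore $|F(s)-F_0(s)|\le13\eta$ for all $s\ge1/2$. We have $F_0(1/\sqrt3)=1/2$ and $F_0'>1/3$ on $[1/2,1]$. For small $c_1$, it follows that
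\[
F(1/\sqrt3-39\eta)<1/2<F(1/\sqrt3+39\eta).
\]
Since $F$ is non-decreasing, the smoothed median is within $70\eta$ of $1$. This proves the first statement.

Applying this bound to vectors $\theta$ supported on $K$, we see that $(M_K,t)$ is an admissible pair in the definition of $\Fit$ for some $t\lesssim\eta$. The minimizing pair has a value of $t$ that is no larger. Thus $\|\theta\|^2_{\wh M}$ and $\|\theta\|^2_{M_K}$ are both within a factor $1\pm O(\eta)$ of $h(\theta)^2$. The second statement follows after adjusting the constants.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

In the first two lemmas we assume \eqref{eq:condition} and $\eps\le c$, with $c$ sufficiently small. We denote by $\X$ the $n\times d$ matrix whose rows are the \emph{uncontaminated} vectors $X_1,\ldots,X_n$. We need the following consequence of Gordon's inequality \cite{Gor85} and Gaussian concentration \cite[Theorem 5.6]{BLM13}. If a matrix $\mathbf W$ has $n$ independent $\mathcal N(0,\Lambda)$ rows, then, with probability at least $1-e^{-t}$,
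\begin{equation}
\label{eq:gordon}
\|\mathbf W\|\le\sqrt{\tr(\Lambda)}+\sqrt{\|\Lambda\|}\left(\sqrt n+\sqrt{2t}\right).
\end{equation}

\subsection{Analysis of the dictionary}

For $w\in\R^d$, define
\[
b(w)=\lambda\left\|(\Sigma^2+\lambda^2I_d)^{-1/2}\Sigma^{1/2}w\right\|.
\]
The inequality $(\lambda_j+\lambda)^2\le2(\lambda_j^2+\lambda^2)$ shows that
\begin{equation}
\label{eq:bB}
b(w^*)^2\le2\Bias(\lambda)\qquad\text{and}\qquad\tr\left(\Sigma^2(\Sigma^2+\lambda^2I_d)^{-1}\right)\le2\dd_2(\lambda).
\end{equation}
The first lemma says that every large part of the dictionary approximates $w$ with accuracy $b(w)$, using uniformly small coefficients.

\begin{lemma}[Flat representations]
\label{lem:flat}
With probability at least $1-\delta/2$, the following statements hold.
\begin{enumerate}
\item For every $S\subseteq[n]$ with $|S|\ge n-2m$ and every $w\in\R^d$, there is $a\in\R^S$ such that
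\[
\|a\|_\infty\le\frac{10\,b(w)}{n\lambda}\qquad\text{and}\qquad\|\X^\top a-w\|_\Sigma\le10\,b(w).
\]
\item For every $a\in\R^n$,
\[
b(\X^\top a)\le2\lambda\sqrt n\,\|a\|\qquad\text{and}\qquad\|\X^\top a\|^2_{\Sigma+\tau I_d}\le2\|\X^\top a\|^2_\Sigma+4n\tau^2\|a\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:smed} to $Z_i=\Sigma^{1/2}X_i$, with $\Gamma=\Sigma^2$, $Q=\lambda^2I_d$, $\kappa=4\eps$ and failure probability $\delta/6$. Here $D\le2\dd_2(\lambda)$ by \eqref{eq:bB}. Replacing $Z_i$ by zero for $i\notin S$ changes at most $2m\le4\eps n$ points. Together with \eqref{eq:markov}, this gives, for all admissible $S$ and all $v\in\R^d$,
\[
\|v\|_{\Sigma^2+\lambda^2I_d}\le10\left(\frac1n\sum_{i\in S}|\langle Z_i,v\rangle|+\lambda\|v\|\right).
\]
By the Cauchy-Schwarz inequality,
\[
\langle\Sigma^{1/2}w,v\rangle\le\frac{b(w)}{\lambda}\|v\|_{\Sigma^2+\lambda^2I_d}\le\frac{10\,b(w)}{n\lambda}\sum_{i\in S}|\langle Z_i,v\rangle|+10\,b(w)\|v\|.
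\]
The right-hand side is the support function of the compact convex set of all vectors $\sum_{i\in S}a_iZ_i+r$ with $\|a\|_\infty\le10\,b(w)/(n\lambda)$ and $\|r\|\le10\,b(w)$. Hence $\Sigma^{1/2}w$ belongs to this set, which is the first statement.

The rows of $\X\Sigma^{1/2}(\Sigma^2+\lambda^2I_d)^{-1/2}$ have a covariance with norm at most $1$ and trace at most $2\dd_2(\lambda)$. By \eqref{eq:gordon} and \eqref{eq:condition}, this matrix has norm at most $2\sqrt n$ with probability at least $1-\delta/6$. This proves the bound on $b(\X^\top a)$.

Finally, let $P$ be the projector on the eigenvectors of $\Sigma$ with $\lambda_j<\tau$. Then $\|\Sigma P\|\le\tau$ and $\tr(\Sigma P)\le2\tau\dd_1(\tau)$. So \eqref{eq:gordon} and \eqref{eq:condition} give $\|\X P\|\le2\sqrt{n\tau}$ with probability at least $1-\delta/6$. It remains to use $\tau\|v\|^2\le\|v\|^2_\Sigma+\tau\|Pv\|^2$ with $v=\X^\top a$.
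\end{proof}

The second lemma explains the appearance of $\dd_2$ in the variance. Given $\X$, let $\Gamma$ be the covariance of the Gaussian vector $Z=(-\X X,Y)\in\R^{n+1}$, where $(X,Y)$ is a fresh pair from \eqref{eq:model}. Let $\|(a,t)\|_Q^2=n\lambda^2\|a\|^2$ and $M=\Gamma+Q$. Observe that
\begin{equation}
\label{eq:energy}
\|(a,1)\|_M^2=\sigma^2+\mathcal E(a),\qquad\text{where}\qquad\mathcal E(a)=\|\X^\top a-w^*\|^2_\Sigma+n\lambda^2\|a\|^2.
\end{equation}

\begin{lemma}[Effective dimension of the features]
\label{lem:dimension}
With probability at least $1-\delta/6$ with respect to $\X$, we have $\tr(\Gamma M^+)\le8\dd_2(\lambda)+5$.
\end{lemma}

\begin{proof}
Let $k$ be the number of eigenvalues $\lambda_j\ge\lambda$, let $\Pi$ project on the corresponding eigenvectors, and put $\Sigma_0=\Sigma(I_d-\Pi)$. Write $Z=Z'+Z''$, where $Z'=\E[Z\mid\Pi X,Y]$ and $\X$ is kept fixed. The two terms are independent, so their covariances satisfy $\Gamma'+\Gamma''=\Gamma$.

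The matrix $\Gamma'$ has rank at most $k+1$ and $\Gamma'\preceq M$. Thus $\tr(\Gamma'M^+)\le k+1$. The vector $Z''$ lies in the range of $M$, and its last coordinate is zero. Consequently,
\[
\|Z''\|^2_{M^+}=\sup_\theta\left\{2\langle Z'',\theta\rangle-\|\theta\|_M^2\right\}\le\sup_\theta\left\{2\langle Z'',\theta\rangle-\|\theta\|_Q^2\right\}=\frac{\|Z''\|^2}{n\lambda^2}.
\]
Conditional expectation minimizes the mean squared error, so
\[
\E\|Z''\|^2\le\E\|\X(I_d-\Pi)X\|^2=\sum_{i=1}^n\|\Sigma_0^{1/2}X_i\|^2.
\]
The last sum is the squared norm of a Gaussian vector whose covariance has trace $n\tr(\Sigma_0^2)$ and norm at most $\lambda^2$. By Gaussian concentration, it is at most $2n\tr(\Sigma_0^2)+4\lambda^2\log(6/\delta)$ with probability at least $1-\delta/6$. The claim follows since $\log(6/\delta)\le n$ and $k+\tr(\Sigma_0^2)/\lambda^2\le4\dd_2(\lambda)$.
\end{proof}

\subsection{Perturbation of a quadratic form}

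The last lemma is deterministic. It shows that a relative error $\eta$ in the matrix costs $\eta^2\sigma^2$ in the excess risk.

\begin{lemma}
\label{lem:plugin}
Let $M$ and $\wh M$ be positive semi-definite matrices on $\R^p\times\R$ with $(1-\eta)M\preceq\wh M\preceq(1+\eta)M$, where $\eta\le1/2$. Suppose that $\|(a,1)\|^2_M=\sigma^2+\mathcal E(a)$ for a non-negative function $\mathcal E$, and let $\mathcal E_*=\min_a\mathcal E(a)$. Then $J(a)=\|(a,1)\|^2_{\wh M}-\min_{a'}\|(a',1)\|^2_{\wh M}$ satisfies, for all $a$,
\[
J(a)\le3\mathcal E(a)+12\eta^2\sigma^2\qquad\text{and}\qquad\mathcal E(a)\le4J(a)+3\mathcal E_*+8\eta^2\sigma^2.
\]
\end{lemma}

\begin{proof}
Write $q(a)=\|(a,0)\|^2_M$. Let $a_*$ and $\wh a$ minimize $\|(a,1)\|_M$ and $\|(a,1)\|_{\wh M}$ respectively. Then $\mathcal E(a)=\mathcal E_*+q(a-a_*)$, and $J(a)=\|(a-\wh a,0)\|^2_{\wh M}$ lies between $\frac12q(a-\wh a)$ and $\frac32q(a-\wh a)$. For $\Delta=\wh a-a_*$, the first-order conditions give $(\Delta,0)^\top\wh M(\wh a,1)=(\Delta,0)^\top M(a_*,1)=0$. Therefore
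\[
\tfrac12q(\Delta)\le\|(\Delta,0)\|^2_{\wh M}=-(\Delta,0)^\top(\wh M-M)(a_*,1)\le\eta\sqrt{q(\Delta)(\sigma^2+\mathcal E_*)},
\]
so that $q(\Delta)\le4\eta^2\sigma^2+\mathcal E_*$. Both claims now follow from $q(x+y)\le2q(x)+2q(y)$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first describe an event that depends only on the uncontaminated sample. Take the events of Lemmas \ref{lem:flat} and \ref{lem:dimension}. Then apply Proposition \ref{prop:smed} twice to the second half of the sample, with $\kappa=2\eps$ and failure probability $\delta/6$.
\begin{itemize}
\item Conditionally on $\X$, apply it to $Z_j=(-\X X_j,Y_j)$, $n<j\le2n$, with the matrices $Q$ and $M$ of \eqref{eq:energy}. Here $D\le8\dd_2(\lambda)+5$.
\item Apply it to $X_j$, $n<j\le2n$, with $Q=\tau I_d$. Here $D=\dd_1(\tau)$.
\end{itemize}
Both applications are allowed by \eqref{eq:condition} when $c$ is small. All these events hold together with probability at least $1-\delta$, and the rest of the argument is deterministic. Put
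\[
\rho^2=\Bias(\lambda)+\sigma^2\left(\frac{\dd_2(\lambda)+\log(2/\delta)}{N}+\eps^2\right),\qquad b=b(w^*),
\]
and recall from \eqref{eq:bB} that $b^2\le2\rho^2$. The second application gives
\begin{equation}
\label{eq:H}
\tfrac12(\Sigma+\tau I_d)\preceq\wh H\preceq\tfrac32(\Sigma+\tau I_d).
\end{equation}

Let $A\subseteq[n]$ be the set of indices in the first half that the adversary left untouched, so that $|A|\ge n-m$. Consider any $S'\subseteq A$ with $|S'|\ge n-2m$. For $a\in\R^{S'}$ we have $\wt\X_{S'}^\top a=\X^\top a$. The vectors that define $\wh M_{S'}$ are the restrictions of $(-\X\wt X_j,\wt Y_j)$ to the coordinates $S'\cup\{n+1\}$, and $(-\X\wt X_j,\wt Y_j)\ne Z_j$ for at most $m\le2\eps n$ indices $j$. By Proposition \ref{prop:smed}, the assumptions of Lemma \ref{lem:plugin} hold for $\wh M_{S'}$ with $\eta\le1/2$ and $\eta^2\sigma^2\lesssim\rho^2$. Moreover, Lemma \ref{lem:flat} with $w=w^*$ shows that the minimum of $\mathcal E$ over $\R^{S'}$ is at most $200b^2$. Hence, for all such $S'$ and all $a\in\R^{S'}$,
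\begin{equation}
\label{eq:JE}
J_{S'}(a)\lesssim\mathcal E(a)+\rho^2\qquad\text{and}\qquad\mathcal E(a)\lesssim J_{S'}(a)+\rho^2.
\end{equation}

\smallskip
\emph{Step 1: a small value of $\Psi$ implies a small error.} Fix $w\in\R^d$ and take $S=A$ in \eqref{eq:estimator}. There are $S'\subseteq A$ with $|S'|\ge n-2m$ and $a\in\R^{S'}$ such that $J_{S'}(a)+\|w-\X^\top a\|^2_{\wh H}\le\Psi(w)$. By \eqref{eq:H} and \eqref{eq:JE},
\[
\mathcal E(a)+\|w-\X^\top a\|^2_{\Sigma+\tau I_d}\lesssim\Psi(w)+\rho^2.
\]
The triangle inequality yields
\begin{equation}
\label{eq:sound}
\|w-w^*\|^2_\Sigma\lesssim\Psi(w)+\rho^2.
\end{equation}
The previous display also bounds $\|a\|$ and $\|w-\X^\top a\|$, so the sublevel sets of $\Psi$ are bounded. The function $\Psi$ is continuous, being built from finitely many quadratic polynomials by maxima and minima. Thus it has a minimizer.

\smallskip
\emph{Step 2: $\Psi$ takes a small value.} Let $a^\circ\in\R^n$ be given by Lemma \ref{lem:flat} for $w=w^*$ and the full set $[n]$, and put $w^\circ=\X^\top a^\circ$. We have $\|a^\circ\|_\infty\le10b/(n\lambda)$ and $\mathcal E(a^\circ)\le200b^2$.

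Fix any $S\subseteq[n]$ with $|S|\ge n-m$, and let $S'=S\cap A$. Let $u$ be the part of $a^\circ$ supported outside $S'$. It has at most $2m\le4\eps n$ non-zero coordinates, and so
\begin{equation}
\label{eq:u}
\|u\|\le2\sqrt{\eps n}\cdot\frac{10b}{n\lambda}=\frac{20b}{\tau\sqrt n}.
\end{equation}
We now rebuild the deleted part from the remaining points. By Lemma \ref{lem:flat}, we have $b(\X^\top u)\le2\lambda\sqrt n\|u\|$, and there is $u'\in\R^{S'}$ with
\[
\|u'\|\le\sqrt n\,\|u'\|_\infty\le20\|u\|,\qquad\|\X^\top(u'-u)\|_\Sigma\le20\lambda\sqrt n\,\|u\|\le400b.
\]
The last inequality uses \eqref{eq:u} and $\lambda\le\tau$. The vector $a=a^\circ-u+u'$ is supported on $S'$, and
\[
\mathcal E(a)\le2\mathcal E(a^\circ)+2\|\X^\top(u'-u)\|^2_\Sigma+2n\lambda^2\|u'-u\|^2\lesssim b^2.
\]
By \eqref{eq:JE}, we get $J_{S'}(a)\lesssim\rho^2$. Furthermore, \eqref{eq:H}, the second statement of Lemma \ref{lem:flat} and \eqref{eq:u} imply
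\[
\|w^\circ-\X^\top a\|^2_{\wh H}\lesssim\|\X^\top(u-u')\|^2_\Sigma+n\tau^2\|u-u'\|^2\lesssim b^2.
\]
Since $S$ was arbitrary, $\Psi(\wh w)\le\Psi(w^\circ)\lesssim\rho^2$. Together with \eqref{eq:sound}, this proves the theorem.
\end{proof}

For the lower bound, we exhibit several directions that all explain the same data and that no linear functional can fit simultaneously.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $x=T\sqrt{\eps/(N(N+T))}$ and $r=\min\{1,x\}/30$. In the spiked model, $\|\wh w-w^*\|_\Sigma\ge|\langle\wh w,e\rangle-1|$. Arguing by contradiction, suppose that for every $e$ and every $\eps$-contamination,
\begin{equation}
\label{eq:contr}
\Pr\left(|\langle\wh w,e\rangle-1|\ge r\right)<\eps/20.
\end{equation}
Draw $e$ uniformly from the sphere. We can write $X_i=Y_ie+g_i$, where the $Y_i$ are standard Gaussian and the $g_i$ are independent Gaussian vectors in $e^\perp$ with covariance $\frac{T}{d-1}(I_d-ee^\top)$. For $d>N$, the vectors $e,X_1,\ldots,X_N$ are almost surely linearly independent.

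Split $[N]$ into $q\le3/\eps$ non-empty blocks $O_1,\ldots,O_q$, each of size at most $\eps N$. Let $X_1^*,\ldots,X_N^*$ be the basis of the span of the sample that is dual to $X_1,\ldots,X_N$, and define
\[
h_j=\sum_{i\in O_j}Y_iX_i^*,\qquad p=\sum_{j=1}^qh_j.
\]
Since $\langle p,X_i\rangle=Y_i=\langle e,X_i\rangle$, the vector $p$ is the projection of $e$ on this span, and $\|p\|<1$. Let $t_j>0$ be such that $e_j=p-t_jh_j$ is a unit vector. We consider the $q+2$ unit vectors
\begin{equation}
\label{eq:list}
e,\quad2p-e,\quad e_1,\ \ldots,\ e_q.
\end{equation}

\smallskip
\emph{Step 1: each direction in \eqref{eq:list} explains the data.} Let $e'$ be one of them. Then $\langle e',X_i\rangle=\langle e,X_i\rangle$ for all $i$ outside one block. Let $U$ be the reflection that exchanges $e$ and $e'$, with $U=I_d$ if they coincide. It fixes every $X_i$ outside that block, so $\wt X_i=UX_i$, $\wt Y_i=Y_i$ is an $\eps$-contamination.

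The tuples $(e,\wt X_1,\ldots,\wt X_N)$ and $(e',X_1,\ldots,X_N)$ differ by the orthogonal map $U$. All our constructions commute with orthogonal maps, so conditionally on $(Y_i)$ both tuples have orthogonally invariant laws. Multiplying both by an independent Haar-distributed orthogonal matrix, we see that these laws coincide. By \eqref{eq:contr}, the estimator $\wh w$ computed from the \emph{clean} sample satisfies $|\langle\wh w,e'\rangle-1|<r$ with probability at least $1-\eps/20$.

Since $q+2\le4/\eps$, with probability at least $4/5$ this holds for all the vectors in \eqref{eq:list}. On that event, averaging the first two gives $|\langle\wh w,p\rangle-1|<r$. As $p=\sum_j(p-e_j)/t_j$, we obtain
\begin{equation}
\label{eq:relation}
1-r\le2r\sum_{j=1}^q\frac1{t_j}.
\end{equation}

\smallskip
\emph{Step 2: the numbers $t_j$ are large.} Let $y=(Y_1,\ldots,Y_N)$, let $y_j\in\R^N$ be its part supported on $O_j$, and let $G$ be the Gram matrix of $X_1,\ldots,X_N$. The dual basis has Gram matrix $G^{-1}$, so $t_j$ is the positive root of
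\[
y^\top G^{-1}y-2t\,y^\top G^{-1}y_j+t^2\,y_j^\top G^{-1}y_j=1.
\]
As $d\to\infty$, the matrix $G-(yy^\top+TI_N)$ tends to zero in probability, while the law of $y$ does not change. For $G=yy^\top+TI_N$ we have
\[
y^\top G^{-1}y=\frac{\|y\|^2}{T+\|y\|^2},\qquad y^\top G^{-1}y_j\ge0,\qquad y_j^\top G^{-1}y_j\le\frac{\|y_j\|^2}{T},
\]
and the positive root is at least $T/\big(\|y_j\|\sqrt{T+\|y\|^2}\big)$. The root depends continuously on $G$. Hence, for large $d$, all the $t_j$ exceed one half of these values with probability at least $3/4$. Also, $\|y\|^2\le4N$ with probability at least $3/4$. When both events hold, the Cauchy-Schwarz inequality gives
\[
\sum_{j=1}^q\frac1{t_j}\le\frac{2\sqrt q\,\|y\|\sqrt{T+\|y\|^2}}{T}\le\frac{14}{x}.
\]
With positive probability this bound and \eqref{eq:relation} hold together. Then $1\le r+28r/x\le29/30$, a contradiction.
\end{proof}

\paragraph{Optimality of the contamination term.} For completeness, we recall the standard two-point argument \cite{CGR18,Gao20}. Let $w=0$, and let $w'$ be the multiple of the top eigenvector of $\Sigma$ with $\|w'\|_\Sigma=\sigma\eps$. By Pinsker's inequality, the corresponding laws of $(X,Y)$ are at total variation distance at most $\eps/2$. The two samples can thus be coupled so that, with probability at least $1/2$, they differ in at most $\eps N$ places. On that event the adversary can turn one into the other. For one of the two vectors, any estimator therefore has error at least $\sigma^2\eps^2/4$ with probability at least $1/4$.

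\section{Choosing the regularization parameter}
\label{sec:tuning}

We give two choices of $\lambda$ and the resulting bounds.

\paragraph{The risk of ridge regression.} Let $k$ be such that $\lambda_k>0$ and $k+\log(2/\delta)\le cN/4$, and take any $\gamma\ge0$ for which
\[
\lambda_*=\frac1N\Big(\gamma+\sum_{j>k}\lambda_j\Big)
\]
is positive. For $\lambda=4\lambda_*/c$, both $\dd_2(\lambda)$ and $\dd_1(\lambda/\sqrt\eps)$ are at most $\dd_1(\lambda)\le k+cN/4$, so \eqref{eq:condition} holds. Theorem \ref{thm:main} gives, with probability at least $1-\delta$,
\[
\|\wh w-w^*\|^2_\Sigma\lesssim\lambda_*^2\sum_{j\le k}\frac{(w_j^*)^2}{\lambda_j}+\sum_{j>k}\lambda_j(w_j^*)^2+\frac{\sigma^2}{N}\Big(k+\sum_{j>k}\frac{\lambda_j^2}{\lambda_*^2}+\log\frac2\delta\Big)+\sigma^2\eps^2.
\]
Apart from the terms in $\delta$ and $\eps$, this is the bound of Tsigler and Bartlett \cite{TB23} for ridge regression with penalty $\gamma$ on clean data. The case $\gamma=0$ corresponds to the minimum norm interpolant. In particular, its benign overfitting rate can be matched when a fraction $\eps$ of the sample is arbitrary, up to the additive term $\sigma^2\eps^2$.

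\paragraph{Polynomially decaying spectra.} Let $\sigma=1$ and $\lambda_j=j^{-\alpha}$ with $\alpha>1/2$. Assume the source condition $\|\Sigma^{1/2-s}w^*\|\le1$ for some $s\in(0,1]$. Then $\Bias(\lambda)\le\lambda^{2s}$ and $\dd_2(\lambda)\le C_\alpha\lambda^{-1/\alpha}$. Take $\lambda=N^{-\alpha/(2s\alpha+1)}$ and fix $\delta$.

If $\alpha>1$, then also $\dd_1(\lambda)\le C_\alpha\lambda^{-1/\alpha}$, and \eqref{eq:condition} holds for large $N$ and every $d$. If $\alpha\le1$, it holds for large $N$ provided that $\sqrt\eps\,\tr(\Sigma)\le cN\lambda/2$. In both cases the error is at most of order
\begin{equation}
\label{eq:poly}
N^{-\frac{2s\alpha}{2s\alpha+1}}+\eps^2.
\end{equation}
This is the minimax rate, even for known $\Sigma$, as soon as $d\ge k=\lceil N^{1/(2s\alpha+1)}\rceil$. Indeed, the class contains all $w^*$ supported on the first $k$ coordinates with $\|w^*\|^2_\Sigma\le k^{-2s\alpha}$, so Fano's inequality gives the first term, as in \cite{CD07}. The two-point argument of Section \ref{sec:proofs} gives the second.

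\section{Concluding remarks}

Theorem \ref{thm:main} competes with ridge regression, and it shares two limitations of that method. The level $\lambda$ is an input, and we have not addressed its selection from contaminated data. Also, \eqref{eq:ridge} is not minimax for every spectrum and every source condition. On clean data, a spectral cut-off can do better when many eigenvalues lie just below $\lambda$, or when $s>1$. We do not know whether these gains survive an adaptive adversary at the cost $\sigma^2\eps^2$.

In the spiked model, our upper and lower bounds agree for $T\le N$ and for $T\ge N/\eps$, where the zero estimator is optimal. They leave a gap in between.

Finally, it is natural to ask for a polynomial time estimator with variance term $\sigma^2\dd_2(\lambda)/N$, even at the price of logarithmic factors in $1/\eps$. This would require an efficient substitute for the search over subsets in \eqref{eq:estimator}.

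\end{document}
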